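\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Ptwo}{\mathcal{P}_2}
\newcommand{\eps}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\mi}{\mathrm{mid}}
\newcommand{\hi}{\mathrm{hi}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\title{Wasserstein gradient flows from large deviations:\\ the quadratic variation correction for rough potentials}
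\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For particles diffusing in a smooth semiconvex potential, the large deviation rate over a short time step is known to agree, in the sense of Gamma-convergence, with half the Jordan--Kinderlehrer--Otto functional. We compute the Gamma-limit for potentials as rough as a Brownian path. In every dimension it contains an additional term: one eighth of the quadratic variation of the potential along the rays of optimal transport. In one dimension we also allow jumps, and find that crossing a jump of height $j$ costs $\log\cosh(j/2)$. There we show, for all locally bounded potentials with a quadratic lower bound, that the classical limit holds if and only if the quadratic variation vanishes.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Jordan, Kinderlehrer and Otto \cite{JKO} showed that the Fokker--Planck equation
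\begin{equation}\label{eq:FP}
\partial_t\rho=\Delta\rho+\div(\rho\nabla\Psi)
\end{equation}
can be solved by repeatedly minimising $\rho\mapsto\Ff(\rho)+\frac1{2\tau}W_2^2(\rho_0,\rho)$ and letting the time step $\tau$ tend to zero. Here $W_2$ is the Wasserstein distance on the space $\Ptwo(\RR^d)$ of probability measures with finite second moment. The free energy is
\[
\Ff=\Ss+\Ee,\qquad \Ss(\rho)=\int\rho\log\rho\,dx,\qquad \Ee(\rho)=\int\Psi\,d\rho,
\]
with $\Ss(\rho)=\infty$ if $\rho$ has no density.

Equation \eqref{eq:FP} also describes a large number of independent particles that diffuse in the potential $\Psi$. If they start with empirical measure close to $\rho_0$, the exponential cost per particle of observing $\rho$ at time $\tau$ is
\begin{equation}\label{eq:J}
J_\tau(\rho|\rho_0)=\inf\big\{\Hh(\gamma|\rho_0\otimes p_\tau):\gamma\in\Pi(\rho_0,\rho)\big\}.
\end{equation}
In this formula $\Hh$ is the relative entropy, $p_\tau$ is the transition kernel of one particle, and $\Pi$ denotes the set of couplings. The two descriptions are linked by the statement
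\begin{equation}\label{eq:classical}
G_\tau:=J_\tau(\,\cdot\,|\rho_0)-\frac{W_2^2(\rho_0,\cdot\,)}{4\tau}\ \xrightarrow[\tau\to0]{\Gamma}\ \frac12\Ff(\,\cdot\,)-\frac12\Ff(\rho_0),
\end{equation}
which is known for smooth potentials under convexity assumptions \cite{ADPZ,DLR,EMR}. Both sides of \eqref{eq:classical} make sense for potentials that are only locally bounded. In this paper we determine what becomes of the limit when $\Psi$ is rough. The following is assumed throughout.

\begin{assumption}\label{as:standing}
$\Psi:\RR^d\to\RR$ is Borel and locally bounded, and $\Psi(x)\ge-A(1+|x|^2)$ for some $A\ge0$. The initial measure $\rho_0\in\Ptwo(\RR^d)$ satisfies $\Ff(\rho_0)<\infty$.
\end{assumption}

We write $D_h\Psi=\Psi(\cdot+h)-\Psi$, and $\gamma_\rho$ for the unique optimal plan from $\rho_0$ to $\rho$. Gamma-convergence always refers to the metric $W_2$. In arbitrary dimension we measure roughness as follows.

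\begin{assumption}[Quadratic variation]\label{as:Q}
$\Psi$ is locally $\alpha$-H\"older continuous for every $\alpha<\frac12$. For some $\beta\in(\frac12,1)$ the limit
\begin{equation}\label{eq:Q}
Q(x,h)=\lim_{\eps\downarrow0}\frac1{|B(x,\eps^\beta)|}\int_{B(x,\eps^\beta)}\frac{|D_{\eps h}\Psi(z)|^2}{\eps}\,dz
\end{equation}
exists locally uniformly in $(x,h)\in\RR^{2d}$, and $Q(x,h)\le C(1+|x|)|h|$.
\end{assumption}

\begin{theorem}\label{th:main}
Let $d\ge1$ and let $\Psi$ satisfy Assumption~\ref{as:Q}. Then $G_\tau$ Gamma-converges in $\Ptwo(\RR^d)$, as $\tau\to0$, to
\begin{equation}\label{eq:main}
\rho\mapsto\frac12\Ff(\rho)-\frac12\Ff(\rho_0)+\frac18\int\!\!\int_0^1Q\big((1-t)x+ty,\,y-x\big)\,dt\,\gamma_\rho(dx,dy).
\end{equation}
\end{theorem}

On the line we need neither continuity nor local averaging. As in \cite{RV}, we say that $\Psi$ has quadratic variation $[\Psi]$ if the measures $h^{-1}|D_h\Psi|^2\,dx$ converge vaguely to a Radon measure $[\Psi]$ as $h\downarrow0$.

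\begin{theorem}\label{th:line}
Let $d=1$.
\begin{enumerate}[(i)]
\item Suppose that $\Psi$ has one-sided limits everywhere and has a quadratic variation with $[\Psi]([-R,R])\le C(1+R^2)$. Put $j(z)=\Psi(z+)-\Psi(z-)$ and
\begin{equation}\label{eq:kappa}
\kappa=\frac18\Big([\Psi]-\sum_zj(z)^2\delta_z\Big)+\sum_z\log\cosh\Big(\frac{j(z)}2\Big)\delta_z .
\end{equation}
Then $G_\tau$ Gamma-converges in $\Ptwo(\RR)$ to
\[
\rho\mapsto\frac12\Ff(\rho)-\frac12\Ff(\rho_0)+\int_\RR\big|\rho((-\infty,z])-\rho_0((-\infty,z])\big|\,\kappa(dz).
\]
\item For any $\Psi$ and $\rho_0$ as in Assumption~\ref{as:standing}, the limit \eqref{eq:classical} holds if and only if $h^{-1}|D_h\Psi|^2\to0$ in $L^1_{\mathrm{loc}}(\RR)$ as $h\downarrow0$.
\end{enumerate}
\end{theorem}

The basic example is a Brownian environment, which for $d=1$ gives the diffusion of Brox \cite{Brox}.

\begin{corollary}\label{cor:brownian}
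Let $\mathsf B$ be L\'evy's Brownian motion on $\RR^d$, the continuous centred Gaussian field with $\mathsf B(0)=0$ and $\mathbb E|\mathsf B(x)-\mathsf B(y)|^2=|x-y|$. Let $\Psi=\Psi_0+\sigma\mathsf B$, where $\Psi_0$ is locally Lipschitz and $\Psi_0\ge-A(1+|x|^2)$. Then almost surely, for every $\rho_0\in\Ptwo(\RR^d)$ of finite free energy, $G_\tau$ Gamma-converges to
\[
\rho\mapsto\frac12\Ff(\rho)-\frac12\Ff(\rho_0)+\frac{\sigma^2}8\int|x-y|\,d\gamma_\rho .
\]
\end{corollary}

So a rough potential adds to the quadratic dissipation a term that is linear in the distance travelled, and this term has the same order as the change of free energy.

The limit \eqref{eq:classical} was discovered by Adams, Dirr, Peletier and Zimmer \cite{ADPZ}, for $d=1$, $\Psi=0$ and nearly uniform densities. Duong, Laschos and Renger \cite{DLR} proved it for $d=1$ and two classes of $C^2$ potentials with convexity and growth conditions, when $\rho_0$ has finite Fisher information and is locally bounded away from zero. Erbar, Maas and Renger \cite{EMR}, working with the dynamic form of the rate functional, treated every dimension and every semiconvex $\Psi\in C^2$, again for finite Fisher information. They also point out that the narrow topology cannot replace $W_2$ in general. All these potentials have $Q=0$, so Theorem~\ref{th:main} contains \eqref{eq:classical} for them, with no convexity and no condition on the Fisher information. Expansions with both marginals fixed were obtained in \cite{Pal,CT,CGN,NPPT}, under regularity assumptions on the transport or a curvature bound. To our knowledge the limit has not been identified before in a case where \eqref{eq:classical} fails.

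Our proofs rest on short-time asymptotics of $p_\tau(x,y)$ that identify the constant in front of the Gaussian (Theorem~\ref{th:kernel} and Proposition~\ref{prop:line}). For rough coefficients, the exponential rate is due to Norris \cite{Norris}, and Gaussian bounds with distributional drift can be found in \cite{PZ}. We combine Davies' exponential weights \cite{Davies} and Nash's iteration \cite{FS} with correctors in the spirit of homogenisation \cite{BLP}. On the line we use the classical Riccati equation for the resolvent. The two constants in \eqref{eq:kappa} have precedents in solvable models: $1/\cosh(j/2)$ is the transmission factor of skew Brownian motion \cite{Walsh}, and the constant $\frac18$ is consistent with the Lyapunov exponent for a Brownian potential \cite{BCGL}. From \cite{DLR} we take the idea of building recovery sequences on a dense class of targets.

For $d\ge2$ our results are less complete than on the line. We do not treat jumps across curved interfaces, and we give no necessary condition for \eqref{eq:classical} outside Assumption~\ref{as:Q}.

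Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:particles} describes the particle system and states a general theorem that turns kernel asymptotics into a Gamma-limit. The asymptotics are derived in Section~\ref{sec:kernel} for any dimension and in Section~\ref{sec:line} for the line. The lower bound is proved in Section~\ref{sec:lower}, and the recovery sequence is constructed in Section~\ref{sec:recovery}.

\section{Preliminaries}
\label{sec:prelim}

Constants $c,C>0$ do not depend on $\tau$, and $B_R=B(0,R)$. We put
\[
w=e^{-\Psi},\qquad m=w\,dx,\qquad n_t(z)=(4\pi t)^{-d/2}e^{-|z|^2/4t}.
\]

Choose $c_0$ so that $e^{-\Phi}m$ is a probability measure, where $\Phi(x)=(A+1)|x|^2+c_0$. Then $\Ff(\rho)=\Hh(\rho|e^{-\Phi}m)-\int\Phi\,d\rho$. Hence $\Ff$ is convex, $W_2$-lower semicontinuous and bounded below by $-\int\Phi\,d\rho$. Also, the negative part of $\log(d\rho/dm)$ is $\rho$-integrable for every absolutely continuous $\rho\in\Ptwo$. If $\Ff$ and the second moment are bounded along a family of measures, then so is $\Ss$, and the densities are equi-integrable. For equi-integrable densities, narrow convergence implies convergence against bounded Borel functions.

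We use Brenier's theorem and the stability of optimal plans \cite{AGS,Villani}. For a bounded Lipschitz function $\varphi_0$ and $t>0$ let
\[
\varphi_t(y)=\inf_x\Big\{\varphi_0(x)+\frac{|x-y|^2}{2t}\Big\}.
\]
This function is bounded and Lipschitz in $(t,y)$, and $\partial_t\varphi+\frac12|\nabla\varphi|^2=0$ almost everywhere. Kantorovich duality reads
\begin{equation}\label{eq:duality}
\frac12W_2^2(\mu,\nu)=\sup_{\varphi_0}\Big\{\int\varphi_1\,d\nu-\int\varphi_0\,d\mu\Big\}.
\end{equation}
We also use the entropy inequality $\int u\,d\gamma\le\Hh(\gamma|\gamma')+\log\int e^u\,d\gamma'$, valid when $u_-\in L^1(\gamma)$.

Let $L=w^{-1}\div(w\nabla\,\cdot\,)$ be the generator of the Dirichlet form $\int|\nabla u|^2dm$ on $L^2(m)$, and let $P_t=e^{tL}$. For smooth $\Psi$ we have $L=\Delta-\nabla\Psi\cdot\nabla$. The following facts of De Giorgi--Nash--Moser theory can be found, in this weighted form, in \cite{Sturm}.
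\begin{enumerate}[(P1)]
\item $P_t$ has a positive, continuous, symmetric kernel $p_t(x,y)$ with respect to $m$. Since $m(B_R)\le e^{C(1+R^2)}$, we have $P_t1=1$.
\item If $u$ is a weak solution of $\partial_tu=Lu$ on $(t-r^2,t+r^2)\times B(x,r)$, then $|u(t,x)|$ is at most $C$ times the mean of $|u|$ over this cylinder. Here $C$ depends only on $d$ and $\sup_{B(x,r)}|\Psi|$.
\item If $\Psi$ is bounded, then $C^{-1}n_{t/C}(x-y)\le p_t(x,y)\le Cn_{Ct}(x-y)$ for all $t>0$.
\end{enumerate}

The next lemma allows us to work with compactly supported potentials. By a \emph{truncation} of $\Psi$ we mean its product with a smooth cut-off function equal to $1$ on a large ball.

\begin{lemma}\label{lem:local}
Let $R_0>0$ and $R=R_0^2+R_0+7$. Let $\bar p_t$ be the kernel of a bounded potential that agrees with $\Psi$ on $B_R$. Then for small $\tau$,
\[
|p_\tau(x,y)-\bar p_\tau(x,y)|\le e^{-1/\tau}n_\tau(x-y),\qquad x,y\in B_{R_0}.
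\]
\end{lemma}

\begin{proof}
Let $|g|\le1$ be supported in $B_{R_0+1}$, and put $u_t=P_tg-\bar P_tg$. Then $|u|\le2$, $u_0=0$ and $\partial_tu=Lu$ in $B_R$. With $\zeta(z)=(e^{-|z|/\tau}-e^{-R/\tau})_+$,
\[
\frac d{dt}\int u^2\zeta^2dm\le2\int u^2|\nabla\zeta|^2dm\le\frac4{\tau^2}\int u^2\zeta^2dm+\frac C{\tau^2}e^{-2R/\tau}.
\]
By Gronwall's lemma, $\|u_t\|_{L^2(B_{R_0+1})}\le Ce^{(R_0+5-R)/\tau}$ for $t\le2\tau$. Apply (P2) in $x$, take the supremum over $g$, and apply (P2) in $y$. This gives $|p_\tau-\bar p_\tau|\le C\tau^{-d}e^{-(R_0^2+2)/\tau}$ on $B_{R_0}\times B_{R_0}$, where $|x-y|^2/4\le R_0^2$.
\end{proof}

\section{Particle system and conditional large deviations}
\label{sec:particles}

Consider $N$ independent particles with transition probability $p_t(x,y)\,m(dy)$, started at deterministic points whose empirical measure tends to $\rho_0$. As $N\to\infty$, their empirical measure at time $\tau$ satisfies a large deviation principle with rate \eqref{eq:J}, where
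\[
(\mu\otimes p_\tau)(dx,dy)=\mu(dx)\,p_\tau(x,y)\,m(dy);
\]
see \cite{Leonard,PRV}. We only use formula \eqref{eq:J} itself.

We first show that the correction to \eqref{eq:classical} can never be negative. For smooth potentials this is the inequality behind the lower bound in \cite{DLR}. The proof below uses the integrated maximum principle \cite{Davies,Grigoryan} and needs no regularity.

\begin{lemma}\label{lem:positive}
Let $\mu\in\Ptwo$ with $\Ff(\mu)<\infty$, let $\gamma\in\Pi(\mu,\nu)$ with $\Hh(\gamma|\mu\otimes p_\tau)<\infty$, and let $\tau<1/(4A+4)$. Then $\nu\in\Ptwo$, $\Ff(\nu)<\infty$ and
\[
\Aa_\tau(\gamma):=\Hh(\gamma|\mu\otimes p_\tau)-\frac12\Ff(\nu)+\frac12\Ff(\mu)\ \ge\ \frac{W_2^2(\mu,\nu)}{4\tau}.
\]
In particular $G_\tau\ge\frac12\Ff-\frac12\Ff(\rho_0)$.
\end{lemma}

\begin{proof}
Write $\mu=fm$. For bounded Lipschitz $\varphi_0$ put $\psi_t=e^{\varphi_t/2\tau}P_{\tau t}(e^{-\varphi_0/2\tau}\sqrt f)$. Then
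\[
\frac d{dt}\int\psi_t^2\,dm=\frac1\tau\int\Big(\partial_t\varphi+\frac12|\nabla\varphi|^2\Big)\psi_t^2\,dm-2\tau\int|\nabla\psi_t|^2dm\le0 .
\]
So for every probability density $h$ with respect to $m$,
\begin{equation}\label{eq:davies}
\int\sqrt{\frac{h(y)}{f(x)}}\;e^{(\varphi_1(y)-\varphi_0(x))/2\tau}\,d(\mu\otimes p_\tau)=\int\psi_1\sqrt h\,dm\le1 .
\end{equation}
Take $\varphi_0=\min(|x|^2/2,n)$, so that $\varphi_1=\min(|y|^2/4,n)$. By Fatou's lemma, \eqref{eq:davies} also holds for the pair $|x|^2/2$, $|y|^2/4$. With $h=e^{-\Phi}$, the entropy inequality gives $\int\big(\frac{|y|^2}{8\tau}-\frac12\Phi\big)d\nu<\infty$, so $\nu\in\Ptwo$. Now take $h=d\nu/dm$ in \eqref{eq:davies}, apply the entropy inequality, and use \eqref{eq:duality}.
\end{proof}

The correction is governed by the function $K_\tau$ defined through
\begin{equation}\label{eq:Ktau}
p_\tau(x,y)=n_\tau(x-y)\exp\Big(\frac{\Psi(x)+\Psi(y)}2-K_\tau(x,y)\Big).
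\end{equation}

\begin{assumption}\label{as:K}
There is a Borel function $K$ on $\RR^{2d}$ with the following properties.
\begin{enumerate}[(a)]
\item $0\le K(x,y)\le C(1+|x|^2+|y|^2)$. There is a Lebesgue null set such that, for $x$ and $y$ outside it, $K(x,x)=0$ and $K$ is continuous at $(x,y)$.
\item For every ball $B$, $K_\tau$ is bounded on $B\times B$ uniformly for small $\tau$. For every $\eps>0$ there is $Z\subset B$ with $|B\setminus Z|<\eps$ such that $K_\tau\to K$ uniformly on $Z\times Z$.
\end{enumerate}
\end{assumption}

\begin{theorem}\label{th:transfer}
Under Assumption~\ref{as:K}, $G_\tau$ Gamma-converges to
\[
G(\rho):=\frac12\Ff(\rho)-\frac12\Ff(\rho_0)+\int K\,d\gamma_\rho .
\]
\end{theorem}

The proof occupies Sections~\ref{sec:lower} and~\ref{sec:recovery}. It uses Assumption~\ref{as:K}(b) in the following form. Suppose that finite measures $\gamma_\tau$ on $B\times B$ converge narrowly to $\gamma$ and have equi-integrable marginal densities. Then
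\begin{equation}\label{eq:Kconv}
\int K_\tau\,d\gamma_\tau\to\int K\,d\gamma .
\end{equation}
Indeed, $\int|K_\tau-K|\,d\gamma_\tau\to0$ by (b), and by (a) the function $K$ is bounded on $B\times B$ and continuous $\gamma$-almost everywhere.

\section{Short-time asymptotics of the transition kernel}
\label{sec:kernel}

In this section we prove the following result. Together with Theorem~\ref{th:transfer} it yields Theorem~\ref{th:main}.

\begin{theorem}\label{th:kernel}
Under Assumption~\ref{as:Q}, locally uniformly in $(x,y)$,
\[
\lim_{\tau\to0}K_\tau(x,y)=\frac18\int_0^1Q\big((1-t)x+ty,\,y-x\big)\,dt .
\]
\end{theorem}

The function $Q$ is continuous, being a locally uniform limit of continuous functions. Integrating \eqref{eq:Q} against a test function shows that $\eps^{-1}|D_{\eps h}\Psi|^2\to Q(\cdot,h)$ in distributions. Hence $Q(x,\lambda h)=\lambda Q(x,h)$ for $\lambda>0$. Multiplying $\Psi$ by a cut-off function multiplies $Q$ by the square of that function. By Lemma~\ref{lem:local} we may therefore assume that $\Psi$ has compact support.

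We fix a velocity $v$, which will be $y-x$. All estimates below are uniform in space and for $v$ in bounded sets.

A particle that covers the distance $v$ in time $\tau$ feels drift and diffusion equally at the length scale $\tau$. We therefore construct correctors from the frequencies of $\Psi$ near $1/\tau$. Let $\delta>0$ be small and put $\alpha=\frac12-\frac\delta4$. We write $O^*(\tau^a)$ for a quantity bounded by $C\tau^{a-\ell\delta}$, where $\ell$ depends only on $d$. We choose $\delta$ so that $\ell\delta<\min(\beta-\frac12,\frac{1-\beta}2)$ for the finitely many $\ell$ that occur.

Take a radial $\vartheta\in C_c^\infty(B_2)$ with $0\le\vartheta\le1$ and $\vartheta=1$ on $B_1$, and set
\[
a_\lo(\xi)=\vartheta(\tau^{-\delta}\xi),\qquad a_\hi(\xi)=1-\vartheta(\tau^\delta\xi),\qquad a_\mi=1-a_\lo-a_\hi .
\]
For a symbol $a$ write $a[\Psi]=a(-i\tau\nabla)\Psi$. Call $a$ \emph{admissible} if $a[\Psi]=\int\Psi(\cdot-\tau h)\,\mu(dh)$ for a measure $\mu$ with total mass zero and $\int(1+|h|)^2\,d|\mu|=O^*(1)$. In that case H\"older continuity gives $a[\Psi]=O^*(\tau^{1/2})$.

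With $q(\xi)=(v\cdot\xi)^2+|\xi|^4$, define
\[
a_\chi=a_\lo+a_\mi\frac{(v\cdot\xi)^2}{q},\qquad
a_\eta=a_\mi\frac{i(v\cdot\xi)|\xi|^2}{q},\qquad
a_1=-a_\mi\frac{|\xi|^4}{q},
\]
and the real functions
\[
\chi=a_\chi[\Psi],\qquad \eta=a_\eta[\Psi],\qquad s_1=a_1[\Psi],\qquad s=\chi-\Psi=s_1-a_\hi[\Psi].
\]
On the support of $a_\mi$ we have $\tau^\delta\le|\xi|\le2\tau^{-\delta}$ and $q\ge|\xi|^4$. So every symbol of the form $a_\mi\cdot(\text{polynomial})/q$ is admissible. So are $a_\hi$ and $\xi a_\lo$. It follows that
\begin{equation}\label{eq:sizes}
s,\ \eta,\ \tau\nabla\chi,\ \tau\nabla\eta=O^*(\tau^{1/2}).
\end{equation}
The standard mollifier estimates give $|a_\hi[\Psi]|\le C\tau^{(1+\delta)\alpha}$ and $|\nabla a_\lo[\Psi]|\le C\tau^{(1-\delta)(\alpha-1)}$. By the choice of $\alpha$,
\begin{equation}\label{eq:tails}
a_\hi[\Psi]=o(\sqrt\tau),\qquad \tau\nabla a_\lo[\Psi]=o(\sqrt\tau).
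\end{equation}
Comparing symbols, we find
\begin{equation}\label{eq:cell}
\tau\Delta\big(\chi-a_\lo[\Psi]\big)=v\cdot\nabla\eta,\qquad vs_1-\tau\nabla\eta=\div\mathbf S,\qquad s_1=\div\mathbf s,
\end{equation}
with a skew-symmetric matrix field $\mathbf S$ and a vector field $\mathbf s$, both $O^*(\tau^{3/2})$. For the second identity, note that the $k$-th component of the left-hand side has symbol $\sum_l\xi_l(\xi_kv_l-v_k\xi_l)\,a_\mi|\xi|^2/q$.

The correctors will produce the effective potential
\[
W=\frac12s\,v\cdot\nabla\eta+\frac\tau4\big(|\nabla\chi|^2-|\nabla\eta|^2\big)=O^*(1).
\]
To average it, let $\zeta^2$ be the convolution of $1_{B_1}/|B_1|$ with a smooth, compactly supported probability density. Then $\zeta\ge0$ is Lipschitz, as the square root of a non-negative function with bounded second derivatives. Put $r=\tau^\beta$ and $\zeta_x(z)=r^{-d/2}\zeta((z-x)/r)$.

\begin{lemma}\label{lem:mean}
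$\overline W(x):=\int\zeta_x^2W\,dz$ converges to $V(x):=\frac18Q(x,v)$, uniformly in $x$ and for $v$ in bounded sets.
\end{lemma}

\begin{proof}
Let $u=\zeta_x(\Psi-\Psi(x))$. Let $\Sigma_\tau$ be the image of the measure $\tau^{-1}(2\pi)^{-d}|\hat u|^2d\xi$ under $\xi\mapsto\tau\xi$. For admissible $a$,
\[
\big\|\zeta_x\,a[\Psi]-a[u]\big\|_{L^2}\le C\int\frac{\tau|h|}r\,(r+\tau|h|)^\alpha\,d|\mu|(h)=O^*(\tau^{1-\beta/2}).
\]
By Plancherel's theorem, for admissible $a$ and $b$,
\begin{equation}\label{eq:planch}
\frac1\tau\int\zeta_x^2\,a[\Psi]\,\overline{b[\Psi]}\,dz=\int a\bar b\,d\Sigma_\tau+O^*(\tau^{(1-\beta)/2}).
\end{equation}
Thus $\overline W(x)=\int M_\tau\,d\Sigma_\tau+o(1)$, where
\[
M_\tau=\frac12(a_1-a_\hi)\,i(v\cdot\xi)\,a_\eta+\frac14|\xi|^2\big(|a_\chi|^2-|a_\eta|^2\big).
\]
Since $(v\cdot\xi)^2|\xi|^2/q\le\min(|\xi|^2,|v|^2)$, we have $|M_\tau|\le C\min(1,|\xi|^2)$. Where $a_\mi=1$,
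\[
M_\tau=M:=\frac{(v\cdot\xi)^2|\xi|^2}{4q}.
\]

If $x$ is at distance at least $1$ from the support of $\Psi$, then $u=0$ and we are done. Otherwise it suffices to consider sequences along which $\tau\to0$ and $(x,v)$ converges; we denote the limit again by $(x,v)$. By \eqref{eq:planch} and \eqref{eq:Q},
\[
\int|e^{ih\cdot\xi}-1|^2\,d\Sigma_\tau\to Q(x,h)\quad\text{locally uniformly in }h.
\]
Averaging over $|h|<\lambda$ gives $\limsup\int\min(1,\lambda^2|\xi|^2)\,d\Sigma_\tau\le C\lambda$ for every $\lambda>0$. Letting $\lambda\to0$ and $\lambda\to\infty$, we see that the measures $\min(1,|\xi|^2)\Sigma_\tau$ are bounded and tight in $\RR^d\setminus\{0\}$. Along a subsequence they converge to $\min(1,|\xi|^2)\Sigma$, where $\Sigma$ is symmetric and
\[
Q(x,h)=\int|e^{ih\cdot\xi}-1|^2\,d\Sigma,\qquad \overline W\to\int M\,d\Sigma .
\]
The function $Q(x,\cdot)$ is $1$-homogeneous, and the L\'evy--Khintchine representation is unique. Hence $\Sigma=\varrho^{-2}d\varrho\,\Sigma_0(d\theta)$ in polar coordinates $\xi=\varrho\theta$. Finally, with $b=v\cdot\theta$,
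\[
\int_0^\infty|e^{ib\varrho}-1|^2\frac{d\varrho}{\varrho^2}=\pi|b|,\qquad
\int_0^\infty M(\varrho\theta)\frac{d\varrho}{\varrho^2}=\frac14\int_0^\infty\frac{b^2\,d\varrho}{b^2+\varrho^2}=\frac\pi8|b| .
\]
So $\int M\,d\Sigma=\frac18Q(x,v)$.
\end{proof}

Now we pass to the tilted kernel
\begin{equation}\label{eq:k}
k^v_t(x,y)=p_{\tau t}(x,y)\exp\Big(\frac{v\cdot(y-x)}{2\tau}-\frac{|v|^2t}{4\tau}-\frac{(\chi-\eta)(x)}2-\frac{(\chi+\eta)(y)}2\Big).
\end{equation}
It is the kernel of a semigroup with respect to the measure $e^sdz$. Moreover $k^v_t(x,y)=k^{-v}_t(y,x)$, because $v\mapsto-v$ fixes $\chi$ and changes the sign of $\eta$.

Let $f_t=k^v_t(x,\cdot)$, or more generally a superposition of such functions with bounded, compactly supported initial datum. Inserting \eqref{eq:k} into the weak form of $\partial_tp=Lp$ gives $\int\partial_tf\,g\,e^s\,dz=-\Bb(f,g)$, where
\begin{multline*}
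\Bb(f,g)=\int e^s\Big[\tau\nabla f\cdot\nabla g+\frac12(v-\tau\nabla\eta)\cdot(g\nabla f-f\nabla g)+\frac\tau2\nabla\chi\cdot\nabla(fg)\\
+\Big(\frac12v\cdot\nabla\eta+\frac\tau4|\nabla\chi|^2-\frac\tau4|\nabla\eta|^2\Big)fg\Big]dz .
\end{multline*}
The integrals converge by (P3) and Caccioppoli's inequality.

\begin{lemma}\label{lem:form}
There are numbers $\eps_\tau\to0$ such that
\[
\Bb(f,g)=\int\Big[\tau\nabla f\cdot\nabla g+\frac12v\cdot(g\nabla f-f\nabla g)+Vfg\Big]dz+\mathcal R(f,g),
\]
where
\[
|\mathcal R(f,g)|\le\eps_\tau\int\big(|f|+\sqrt\tau|\nabla f|\big)\big(|g|+\sqrt\tau|\nabla g|\big)dz .
\]
\end{lemma}

\begin{proof}
We use \eqref{eq:sizes}--\eqref{eq:cell} term by term. In the first term, $e^s=1+o(1)$.

In the second term, $e^s(v-\tau\nabla\eta)=v+\div\mathbf S+o(\sqrt\tau)$. Since $\mathbf S$ is skew-symmetric, integration by parts bounds its contribution by $C\int|\mathbf S||\nabla f||\nabla g|$, and $\mathbf S=o(\tau)$.

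In the third term, $e^s\tau\nabla\chi=\tau\nabla(\chi-a_\lo[\Psi])+o(\sqrt\tau)$. After integration by parts, the main part equals $-\frac12\int(v\cdot\nabla\eta)fg$.

Adding this to the fourth term leaves $\int\big(W+O^*(\tau^{1/2})\big)fg$. Now $W=\overline W+\div\mathbf y$, where
\[
\mathbf y(z)=-\int\!\!\int_0^1h\,W(z+th)\,dt\;\zeta_0^2(h)\,dh=O^*(\tau^\beta)=o(\sqrt\tau).
\]
One more integration by parts and Lemma~\ref{lem:mean} complete the proof.
\end{proof}

\begin{lemma}\label{lem:bounds}
For small $\tau$ and $0<t\le1$, the function $f_t=k^v_t(x,\cdot)$ satisfies
\begin{gather}
f_t(z)\le C(\tau t)^{-d/2}\exp\Big(-\frac{|z-x-tv|}{2\sqrt{\tau t}}\Big),\label{eq:expbound}\\
\sqrt\tau\int_0^1\|\nabla f_t\|_{L^1}\,dt\le C,\qquad \tau\int_{1/3}^{2/3}\|\nabla f_t\|_{L^2}^2\,dt\le C\tau^{-d/2}.\label{eq:gradbound}
\end{gather}
\end{lemma}

\begin{proof}
Let $f\ge0$ be a solution and $p\ge\frac32$. Test with $g=f^{p-1}$; for $p<2$ use $(f+\eps)^{p-1}-\eps^{p-1}$ and let $\eps\to0$. The term containing $v$ in Lemma~\ref{lem:form} is then the integral of a derivative, and so vanishes. Since $4(p-1)/p\ge\frac43$, Young's inequality gives
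\begin{equation}\label{eq:Lp}
\frac d{dt}\int f^pe^s\,dz\le-\tau\int|\nabla f^{p/2}|^2dz+Cp^2\int f^p\,dz ,
\end{equation}
with $C$ independent of $p$. Nash's inequality and the iteration over $p=2,4,8,\dots$ in \cite[Section 1]{FS} turn \eqref{eq:Lp} into $\|f_t\|_\infty\le C(\tau t)^{-d/4}\|f_0\|_2$. The adjoint semigroup corresponds to $-v$ and obeys the same bound. Hence $k_t^v\le C(\tau t)^{-d/2}$.

Apply this with $v+b$ in place of $v$, where $|b|\le1$. The correctors are uniformly bounded, so
\[
k^v_t(x,z)\le C(\tau t)^{-d/2}\exp\Big(-\frac{b\cdot(z-x-tv)}{2\tau}+\frac{|b|^2t}{4\tau}\Big).
\]
For $t\ge\tau$, choose $b$ of length $\sqrt{\tau/t}$ in the direction of $z-x-tv$. This gives \eqref{eq:expbound}. For $t\le\tau$ we have $t\le\sqrt{\tau t}\le\tau$, and \eqref{eq:expbound} follows from (P3) and \eqref{eq:k}.

The second bound in \eqref{eq:gradbound} follows from \eqref{eq:Lp} with $p=2$ and \eqref{eq:expbound}. With $p=\frac32$ we get
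\[
\tau\int_t^{2t}\|\nabla f_{t'}^{3/4}\|_2^2\,dt'\le C(\tau t)^{-d/4},\qquad \int f_t^{1/2}dz\le C(\tau t)^{d/4}.
\]
Since $|\nabla f|=\frac43f^{1/4}|\nabla f^{3/4}|$, the Cauchy--Schwarz inequality gives $\sqrt\tau\int_t^{2t}\|\nabla f_{t'}\|_1\,dt'\le C\sqrt t$. Summing over dyadic $t$ proves the first bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:kernel}]
Fix $t_1\in[\frac13,\frac23]$ and $\phi\in C_c^\infty(\RR^d)$. Define
\[
g_t(z)=\exp\Big(-\int_t^{t_1}V(x+t'v)\,dt'\Big)\,(\phi*n_{t_1-t})\Big(\frac{z-x-tv}{\sqrt\tau}\Big),
\]
so that $\partial_tg+v\cdot\nabla g+\tau\Delta g=V(x+tv)g$. For $f_t=k_t^v(x,\cdot)$, Lemma~\ref{lem:form} gives
\[
\frac d{dt}\int fg\,e^sdz=\int(e^s-1)f\,\partial_tg\,dz+\int\big(V(x+tv)-V(z)\big)fg\,dz-\mathcal R(f,g).
\]
We have $|g|+\sqrt\tau|\nabla g|+\sqrt\tau|\partial_tg|+\tau|\nabla\partial_tg|\le C$. Also $e^s-1=\div\mathbf s+o(\sqrt\tau)$ with $\mathbf s=o(\tau)$. Hence the first and third terms are $o(1)\big(\|f_t\|_1+\sqrt\tau\|\nabla f_t\|_1\big)$. The second term is $o(1)$, by \eqref{eq:expbound} and the uniform continuity of $V$.

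Integrate over $(0,t_1)$, using \eqref{eq:gradbound} and the fact that $f_te^sdz\to\delta_x$ as $t\to0$. For $\hat f(\xi)=\tau^{d/2}f_{t_1}(x+t_1v+\sqrt\tau\xi)$ we obtain
\begin{equation}\label{eq:weak}
\int\hat f\phi\,d\xi=\exp\Big(-\int_0^{t_1}V(x+tv)\,dt\Big)\int n_{t_1}\phi\,d\xi+o(1),
\end{equation}
uniformly in $x$, $t_1$ and bounded $v$. By symmetry, the function $\check f(\xi)=\tau^{d/2}k^v_{1-t_1}(x+t_1v+\sqrt\tau\xi,\,x+v)$ satisfies \eqref{eq:weak} with $n_{1-t_1}$ and $\int_{t_1}^1$ in place of $n_{t_1}$ and $\int_0^{t_1}$. Both functions are bounded by $Ce^{-c|\xi|}$.

By \eqref{eq:gradbound} we can choose $t_1=t_1(\tau,x,v)$ so that $\hat f$ is bounded in $H^1$. Along any sequence for which $\tau\to0$ and $(x,v,t_1)$ converges, $\hat f$ then converges strongly in $L^2$, and $\check f$ converges weakly. The semigroup property and $\int n_{t_1}n_{1-t_1}=(4\pi)^{-d/2}$ give
\[
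(4\pi\tau)^{d/2}k^v_1(x,x+v)=(4\pi)^{d/2}\int\hat f\check f\,d\xi+o(1)=\exp\Big(-\int_0^1V(x+tv)\,dt\Big)+o(1).
\]
By \eqref{eq:k} and \eqref{eq:sizes}, the left-hand side equals $\exp(-K_\tau(x,x+v)+o(1))$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:brownian}]
Almost surely $\mathsf B$ grows at most linearly and is locally $\alpha$-H\"older for every $\alpha<\frac12$. Adding a locally Lipschitz function does not change $Q$. By Theorem~\ref{th:main}, it remains to verify \eqref{eq:Q} for $\mathsf B$ with $Q(x,h)=|h|$.

Fix $\beta\in(\frac12,1)$ and let $X_\eps(x,h)$ be the average in \eqref{eq:Q}. Its mean is $|h|$. For bounded $h$, the covariance of $\eps^{-1/2}D_{\eps h}\mathsf B$ at two points with difference $z$ is
\[
\frac{|z+\eps h|+|z-\eps h|-2|z|}{2\eps}\le C\min\Big(1,\frac\eps{|z|}\Big).
\]
So $X_\eps-|h|$ lies in the second Wiener chaos and has variance at most $C\eps^{1-\beta}$. All its moments are comparable, and hence $\mathbb P\big(|X_\eps-|h||>\eps^{(1-\beta)/4}\big)=O(\eps^n)$ for every $n$.

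For $\eps\in[2^{-l-1},2^{-l}]$ and $(x,h)$ in a compact set, H\"older continuity reduces the question to a grid of mesh $2^{-10l}$ in $(\eps,x,h)$. The Borel--Cantelli lemma concludes the proof.
\end{proof}

\section{The transition kernel on the line}
\label{sec:line}

In this section $d=1$, and $\Psi$ is bounded and compactly supported. For $\Re k>0$, let $U$ and $\tilde U$ be the solutions of $(wU')'=k^2wU$ that equal $e^{kx}$ near $-\infty$ and $e^{-kx}$ near $+\infty$, respectively. Put
\[
Y=\frac{wU'}{kU},\qquad \tilde Y=-\frac{w\tilde U'}{k\tilde U},\qquad e_k=\frac k2\,\frac{(Y-w)^2}{Yw}.
\]
We shall see that these functions are well defined, and that $e_k\ge0$ for real $k$. The function $e_k$ is the density of the extra cost at speed $2k$. The critical regularity class is given by
\begin{equation}\label{eq:B}
\sup_{h>0}h^{-1}\|D_h\Psi\|_{L^2}^2<\infty .
\end{equation}

\begin{proposition}\label{prop:line}
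For $x\le y$ put $k_0=(y-x)/2\tau$ and $\lambda=k_0+\tau^{-1/2}$.
\begin{enumerate}[(i)]
\item For $x<y$ we have $K_\tau(x,y)\ge\int_x^ye_{k_0}\,dz-C$.
\item Suppose that \eqref{eq:B} holds. Then $K_\tau$ is uniformly bounded. Let $Z$ be a set on which $\frac1r\int_{x-r}^{x+r}|\Psi-\Psi(x)|\,dz\to0$ uniformly as $r\to0$. Then
\[
K_\tau(x,y)=\int_x^ye_\lambda\,dz+o(1)\qquad\text{uniformly for $x\le y$ in $Z$.}
\]
\end{enumerate}
\end{proposition}

We begin with the properties of $Y$. The function $\tilde Y$ has the same properties, up to reflection.

\begin{lemma}\label{lem:riccati}
There is $\theta_0\in(\frac\pi4,\frac\pi2)$ such that for $|\arg k|\le\theta_0$ we have $\Re Y\ge c$, $|Y|\le C$ and
\begin{equation}\label{eq:ebound}
\int|e_k|\,dz\le C|k|\sup_{0<h\le1/|k|}\|D_h\Psi\|_{L^2}^2 .
\end{equation}
For real $k$, $Y(x)$ is the average of $w(x-t)$, $t>0$, with respect to a probability density bounded by $Cke^{-kt}$.
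\end{lemma}

\begin{proof}
Let $|\arg k|\le\frac\pi3$. Integration by parts gives
\[
w\,\frac{U'\overline U}k\,(x)=\int_{-\infty}^x\Big(\frac{|U'|^2}k+k|U|^2\Big)w\,dz .
\]
The right-hand side has positive real part, so $U$ has no zeros. The identity also shows that $|\arg Y|\le|\arg k|$. Since $|U(x)|^2\le\int_{-\infty}^x(|U'|^2/|k|+|k||U|^2)$, it gives $\Re Y\ge c$ as well. The function $wU'/k$ solves the same equation with $1/w$ in place of $w$, and this replaces $Y$ by $1/Y$. So $\Re(1/Y)\ge c$, and $|Y|\le C$.

Next, $Y=1$ near $-\infty$, and
\begin{equation}\label{eq:riccati}
Y'=-kb\,(Y-w),\qquad b=1+Y/w .
\end{equation}
For real $k$ we have $1\le b\le C$, and variation of constants gives the last assertion.

We have $|\arg(kY)|\le2|\arg k|$. So if $\theta_0$ exceeds $\pi/4$ by a small enough amount, then $\Re(kb)\ge c|k|$ in the sector $|\arg k|\le\theta_0$. Let $\bar w(x)$ be the mean of $w$ over $[x-1/|k|,x]$. Then
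\[
(Y-\bar w)'=-kb(Y-\bar w)+kb(w-\bar w)-\bar w' .
\]
By variation of constants and Young's convolution inequality,
\[
\|Y-\bar w\|_2\le C\big(\|w-\bar w\|_2+|k|^{-1}\|\bar w'\|_2\big)\le C\sup_{0<h\le1/|k|}\|D_h\Psi\|_2 .
\]
Hence $\|Y-w\|_2$ obeys the same bound, and \eqref{eq:ebound} follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:line}]
The Wronskian $\omega=w(U'\tilde U-U\tilde U')=k(Y+\tilde Y)U\tilde U$ is constant. For $x\le y$, the kernel of $(k^2-L)^{-1}$ is $U(x)\tilde U(y)/\omega$. By \eqref{eq:riccati}, $U'/U=k+e_k-\frac12(\log Y)'$. Therefore
\begin{equation}\label{eq:green}
\frac{U(x)\tilde U(y)}\omega=\frac{e^{-k(y-x)}}{2k}A_k,\qquad
A_k=\frac2{(Y+\tilde Y)(y)}\sqrt{\frac{Y(y)}{Y(x)}}\,\exp\Big(-\int_x^ye_k\,dz\Big).
\end{equation}

(i) Let $k>0$, and put $\pi=U\tilde U\,m$ and $f_t=e^{-k^2t}P_t(Uf_0)/U$. By the maximum principle, $P_t\tilde U\le e^{k^2t}\tilde U$, so this semigroup contracts $L^1(\pi)$. Since $wU^2(\tilde U/U)'=-\omega$ is constant,
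\[
\frac d{dt}\int f^2d\pi=-2\int|f'|^2d\pi .
\]
The same holds for the adjoint semigroup, in which $U$ and $\tilde U$ are exchanged. The Lebesgue density of $\pi$ is comparable to $\omega/k$, uniformly in $k$. Nash's inequality, applied to both semigroups, thus bounds the kernel with respect to $\pi$:
\[
\frac{e^{-k^2t}p_t(x,y)}{U(x)\tilde U(y)}\le\frac{Ck}{\omega\sqrt t}.
\]
Taking $t=\tau$ and $k=k_0$ gives $p_\tau\le Cn_\tau A_{k_0}$, which proves (i).

(ii) By Lemma~\ref{lem:riccati} and \eqref{eq:B}, the holomorphic function $k\mapsto A_k$ satisfies $c\le|A_k|\le C$ in the sector $|\arg k|<\theta_0$. Let $\mathcal C$ be the upward oriented contour $\{1+te^{\pm i\theta_0}:t\ge0\}$. Write $P_\tau$ as a contour integral of the resolvent, and substitute $k=k_0+\zeta/\sqrt\tau$. By \eqref{eq:green},
\begin{equation}\label{eq:contour}
\frac{p_\tau(x,y)}{n_\tau(x-y)}=\frac1{i\sqrt\pi}\int_{\mathcal C}e^{\zeta^2}A_{k_0+\zeta/\sqrt\tau}\,d\zeta,\qquad\text{where}\quad\frac1{i\sqrt\pi}\int_{\mathcal C}e^{\zeta^2}d\zeta=1 .
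\end{equation}
These integrals converge absolutely because $\theta_0>\pi/4$. In particular $p_\tau\le Cn_\tau$. Cauchy's estimate gives $|A_k-A_\lambda|\le C|k-\lambda|/\lambda$ in the sector, and hence
\begin{equation}\label{eq:saddle}
\Big|\frac{p_\tau(x,y)}{n_\tau(x-y)}-A_\lambda\Big|\le\frac C{\lambda\sqrt\tau}.
\end{equation}
So $p_\tau\ge cn_\tau$ when $\lambda\sqrt\tau$ is large. Otherwise $y-x\le C\sqrt\tau$, and the same bound follows from (P3). Thus $K_\tau$ is uniformly bounded.

By Lemma~\ref{lem:riccati}, $Y$ and $\tilde Y$ tend to $w$ uniformly on $Z$ as the real parameter $k$ tends to $\infty$. So uniformly for $x\le y$ in $Z$,
\begin{equation}\label{eq:Areal}
A_k=\exp\Big(\frac{\Psi(x)+\Psi(y)}2-\int_x^ye_k\,dz+o(1)\Big).
\end{equation}
Consider a sequence with $\tau\to0$ and $x\le y$ in $Z$. If $\lambda\sqrt\tau\to\infty$, the claim follows from \eqref{eq:saddle} and \eqref{eq:Areal}.

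If $\lambda\sqrt\tau$ stays bounded, then $y-x\le C/\lambda$. For each fixed $t>0$, the definition of $Z$ and Lemma~\ref{lem:riccati} give $\int_x^ye_{t\lambda}\,dz\to0$. So $A_{t\lambda}e^{-(\Psi(x)+\Psi(y))/2}\to1$ for $t>0$. By Vitali's theorem the same holds locally uniformly for $t$ in the open sector. Dominated convergence in \eqref{eq:contour} now gives $K_\tau(x,y)\to0$, as required.
\end{proof}

It remains to compute the limit of $e_k$.

\begin{lemma}\label{lem:kappa}
If $\Psi$ has one-sided limits and a quadratic variation, then $e_k\,dz$ converges vaguely, as $k\to\infty$, to the measure $\kappa$ in \eqref{eq:kappa}.
\end{lemma}

\begin{proof}
We may take $\Psi$ right-continuous. Condition \eqref{eq:B} holds. With $u=\log(Y/w)$ we have
\[
e_k=k(\cosh u-1),\qquad (u-\Psi)'=-2k\sinh u,\qquad k\int u^2\le C .
\]
The linearised equation $(u_0-\Psi)'=-2ku_0$ is solved by
\[
u_0(x)=\int_0^\infty2e^{-2t}d_t(x)\,dt,\qquad d_t(x)=\Psi(x)-\Psi(x-t/k).
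\]
Since $2d_td_{t'}=d_t^2+d_{t'}^2-(d_t-d_{t'})^2$, the measures $k\,d_td_{t'}\,dx$ converge vaguely to $\min(t,t')[\Psi]$. Their total variation is at most $C\sqrt{tt'}$. Hence
\begin{equation}\label{eq:linear}
e_k^0:=\frac k2u_0^2\ \rightharpoonup\ \frac12\iint4e^{-2t-2t'}\min(t,t')\,dt\,dt'\;[\Psi]=\frac18[\Psi].
\end{equation}

Fix $\eps>0$. There are finitely many points $z_i$ with $|j(z_i)|>\eps$. Put $I_i=[z_i,z_i+T/k]$, where $T$ is large. As $k\to\infty$, the function $t\mapsto u(z_i+t/k)$ converges uniformly on $[0,T]$ to the solution of
\[
\bar u'=-2\sinh\bar u,\qquad \bar u(0)=j(z_i).
\]
Likewise $u_0(z_i+t/k)\to j(z_i)e^{-2t}$. Letting first $k\to\infty$ and then $T\to\infty$,
\[
\int_{I_i}e_k\to\int_0^{j(z_i)}\frac{\cosh\bar u-1}{2\sinh\bar u}\,d\bar u=\log\cosh\frac{j(z_i)}2,\qquad \int_{I_i}e_k^0\to\frac{j(z_i)^2}8 .
\]

Let $E$ be the complement of $\bigcup_iI_i$. For large $T$ and $k$, Lemma~\ref{lem:riccati} gives $|u|\le C\eps$ on $E$. The difference $D=u-u_0$ solves $D'=-2kD-2k(\sinh u-u)$. Multiplying by $D$ and integrating over the components of $E$, we get
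\[
k\int_ED^2\le C\eps^4\,k\int u^2+C\sum_iD(z_i+T/k)^2 .
\]
The last sum vanishes in the iterated limit. Since $|e_k-e_k^0|\le Cku^4+\frac k2|D||u+u_0|$, the integral $\int_E|e_k-e^0_k|$ is at most $C\eps^2$ in that limit.

By \eqref{eq:linear}, every vague limit point of $e_k\,dz$ is therefore within $C\eps^2$, in total variation, of
\[
\frac18[\Psi]+\sum_i\Big(\log\cosh\frac{j(z_i)}2-\frac{j(z_i)^2}8\Big)\delta_{z_i}.
\]
We have $\sum_zj(z)^2\le[\Psi](\RR)<\infty$, so we may let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:line}(i) and of sufficiency in (ii)]
Now let $\Psi$ be as in Assumption~\ref{as:standing}. Fix a ball $B$ and pass to a truncation by Lemma~\ref{lem:local}.

In case (i), Lemma~\ref{lem:kappa} applies. If instead $h^{-1}|D_h\Psi|^2\to0$ in $L^1_{\rm loc}$, then $\int e_k\to0$ by \eqref{eq:ebound}, and we put $\kappa=0$. In both cases, Egorov's theorem provides compact sets $Z\subset B$ of almost full measure that are as in Proposition~\ref{prop:line}(ii) and contain no atom of $\kappa$. For $x\le y$ in $Z$ we have $\int_x^ye_k\to\kappa([x,y])$ uniformly.

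Since $0\le\kappa\le\frac18[\Psi]$, Assumption~\ref{as:K} holds with $K(x,y)=\kappa([x\wedge y,x\vee y])$. So Theorem~\ref{th:transfer} applies. For absolutely continuous $\rho$, the monotone plan $\gamma_\rho$ moves the mass $|\rho((-\infty,z])-\rho_0((-\infty,z])|$ across the point $z$. Fubini's theorem gives the stated formula.
\end{proof}

\begin{remark}
If $\Psi(x)=\sum_i\Psi_i(x_i)$, then $K_\tau$ is the sum of the one-dimensional functions. So Theorem~\ref{th:transfer} also gives the Gamma-limit for such potentials in any dimension, with jumps, when each $\Psi_i$ is as in Theorem~\ref{th:line}(i).
\end{remark}

\section{Lower bound}
\label{sec:lower}

In this section we prove the first half of Theorem~\ref{th:transfer}, and then the necessity in Theorem~\ref{th:line}(ii).

\begin{theorem}[Lower bound]\label{th:lower}
Under Assumption~\ref{as:K}, if $\rho^\tau\to\rho$ in $W_2$, then
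\[
\liminf_{\tau\to0}G_\tau(\rho^\tau)\ge G(\rho).
\]
\end{theorem}

The kernel asymptotics are only local, and the next lemma deals with the tails. We write $\mathsf h(a)=-a\log a-(1-a)\log(1-a)$.

\begin{lemma}\label{lem:split}
Suppose that $K_\tau$ is bounded below on bounded sets, uniformly for small $\tau$. Let $\rho^\tau\to\rho$ in $W_2$ with $G_\tau(\rho^\tau)\le C$. Choose $\gamma_\tau\in\Pi(\rho_0,\rho^\tau)$ with $\Hh(\gamma_\tau|\rho_0\otimes p_\tau)\le J_\tau(\rho^\tau|\rho_0)+\tau$. Then the densities $\rho^\tau$ are equi-integrable, $\gamma_\tau\to\gamma_\rho$ narrowly, and for every ball $B$,
\begin{equation}\label{eq:split}
G_\tau(\rho^\tau)+\tau\ge\frac12\Ff(\rho^\tau)-\frac12\Ff(\rho_0)+\int_{B\times B}K_\tau\,d\gamma_\tau-\mathsf h\big(\gamma_\tau(B\times B)\big).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:positive}, $\Ff(\rho^\tau)$ is bounded, which gives equi-integrability. Put $a=\gamma_\tau(B\times B)$. Write $\gamma_\tau=a\gamma'+(1-a)\gamma''$, where $\gamma'$ and $\gamma''$ are the normalised restrictions to $B\times B$ and to its complement. Terms with weight zero are omitted. The marginals $\mu',\nu'$ and $\mu'',\nu''$ have finite free energy.

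For a coupling $\gamma$ with marginals $\mu$ and $\nu$,
\[
\Aa_\tau(\gamma)=\int\log\frac{d\gamma}{p_\tau\,d(m\otimes m)}\,d\gamma-\frac12\Ff(\mu)-\frac12\Ff(\nu).
\]
Since $\gamma'$ and $\gamma''$ are mutually singular and $\Ff$ is convex,
\begin{equation}\label{eq:super}
\Aa_\tau(\gamma_\tau)\ge a\Aa_\tau(\gamma')+(1-a)\Aa_\tau(\gamma'')-\mathsf h(a).
\end{equation}
Let $\Aa^0_\tau$ be the same functional for the potential $0$. By \eqref{eq:Ktau},
\[
\Aa_\tau(\gamma')=\Aa_\tau^0(\gamma')+\int K_\tau\,d\gamma' .
\]
Apply Lemma~\ref{lem:positive} to $\Aa^0_\tau(\gamma')$ and to $\Aa_\tau(\gamma'')$, and use
\[
aW_2^2(\mu',\nu')+(1-a)W_2^2(\mu'',\nu'')\ge W_2^2(\rho_0,\rho^\tau).
\]
This proves \eqref{eq:split}.

Next, $\Ss(\gamma')\ge\Ss(\mu')+\Ss(\nu')\ge-2\log|B|$. Therefore
\[
\Aa^0_\tau(\gamma')\ge\frac1{4\tau}\int|x-y|^2d\gamma'+\frac d2\log(4\pi\tau)-\log|B| .
\]
We also know that $\Aa_\tau(\gamma'')\ge0$ and $\Aa_\tau(\gamma_\tau)\le W_2^2(\rho_0,\rho^\tau)/4\tau+C$. So \eqref{eq:super} gives
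\[
\limsup_{\tau\to0}\int_{B\times B}|x-y|^2d\gamma_\tau\le W_2^2(\rho_0,\rho)
\]
for every $B$. Every narrow limit point of $\gamma_\tau$ is thus an optimal plan, and so equals $\gamma_\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Passing to a subsequence, we may assume that $G_\tau(\rho^\tau)$ is bounded above. Then $\Ff(\rho)<\infty$, so $\gamma_\rho$ does not charge the boundary of $B\times B$. By \eqref{eq:split}, \eqref{eq:Kconv} and the lower semicontinuity of $\Ff$,
\[
\liminf_{\tau\to0}G_\tau(\rho^\tau)\ge\frac12\Ff(\rho)-\frac12\Ff(\rho_0)+\int_{B\times B}K\,d\gamma_\rho-\mathsf h\big(\gamma_\rho(B\times B)\big).
\]
Now let $B$ increase to $\RR^d$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{th:line}(ii)]
Assume \eqref{eq:classical}, and fix $x_0\in\RR$. After a reflection if necessary, $\rho_0$ charges $(x_0-1/r,x_0-2r)$ for some $r\in(0,\frac12)$. Let $\rho$ be uniform on $[x_0+2,x_0+3]$, and put
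\[
O=(x_0-1/r,x_0-2r)\times(x_0+1,x_0+4),\qquad \Omega(\tau)=\frac1\tau\int_{x_0-r}^{x_0+r}|D_\tau\Psi|^2dz .
\]
Then $\gamma_\rho(O)>0$. It suffices to show that $\Omega(\tau)\to0$.

Let $B$ be a ball with $O\subset B\times B$, and let $e_k$ belong to a truncation of $\Psi$ as in Lemma~\ref{lem:local}. For $(x,y)\in O$, both $k_0$ and $\lambda$ are comparable to $1/\tau$. Let $k$ be either of them, and let $I=[x_0-r,x_0+2r]$. By \eqref{eq:riccati},
\[
\|D_\tau w\|_{L^2(x_0-r,x_0+r)}\le2\|Y-w\|_{L^2(I)}+\tau\|Y'\|_{L^2(I)}\le C\|Y-w\|_{L^2(I)} .
\]
Hence for small $\tau$,
\begin{equation}\label{eq:reverse}
\int_x^ye_k\,dz\ge c_1\Omega(\tau).
\end{equation}
The constant $c_1$ does not depend on $B$. Indeed, by the last assertion of Lemma~\ref{lem:riccati}, for large $k$ the upper and lower bounds of $Y$ on $I$ depend only on the values of $\Psi$ near $I$.

By Proposition~\ref{prop:line}(i) and Lemma~\ref{lem:local}, $K_\tau\ge-C$ on $B\times B$, and $K_\tau\ge\min(c_1\Omega(\tau),1/\tau)-C$ on $O$. So Lemma~\ref{lem:split} applies to a recovery sequence for $\rho$ in \eqref{eq:classical}. It gives
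\begin{equation}\label{eq:nec}
\limsup_{\tau\to0}\int_{B\times B}K_\tau\,d\gamma_\tau\le\mathsf h\big(\gamma_\rho(B\times B)\big).
\end{equation}
Since $\liminf\gamma_\tau(O)\ge\gamma_\rho(O)>0$, it follows that $\Omega(\tau)$ is bounded. As $x_0$ was arbitrary, every truncation of $\Psi$ satisfies \eqref{eq:B}.

We may now use Proposition~\ref{prop:line}(ii). Together with Egorov's theorem, equi-integrability, $e_\lambda\ge0$ and \eqref{eq:reverse}, it gives
\[
\int_{B\times B}K_\tau\,d\gamma_\tau\ge c_1\gamma_\rho(O)\,\Omega(\tau)-o(1).
\]
Insert this in \eqref{eq:nec} and let $B$ increase to $\RR$. We obtain $\Omega(\tau)\to0$.
\end{proof}

\section{Recovery sequence}
\label{sec:recovery}

The following theorem completes the proof of Theorem~\ref{th:transfer}, and hence of all the results in the introduction.

\begin{theorem}[Recovery sequence]\label{th:recovery}
Under Assumption~\ref{as:K}, for every $\rho\in\Ptwo(\RR^d)$ there are $\rho^\tau\to\rho$ in $W_2$ with
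\[
\limsup_{\tau\to0}G_\tau(\rho^\tau)\le G(\rho).
\]
\end{theorem}

The Gamma-upper limit is lower semicontinuous \cite{Braides}. So, as in \cite[Proposition~6.2]{DLR}, it suffices to treat a class of targets that is dense in energy. We use
\[
\mathcal T=\big\{(\mathrm{id}+\nabla\varphi)_\#\rho_0:\ \varphi\in C_c^\infty(\RR^d),\ \varphi\ge0,\ I+D^2\varphi>0\big\}.
\]

\begin{lemma}\label{lem:dense}
If $\rho\in\Ptwo(\RR^d)$ and $\Ff(\rho)<\infty$, there are $\rho_n\in\mathcal T$ with $\rho_n\to\rho$ in $W_2$ and $\limsup G(\rho_n)\le G(\rho)$.
\end{lemma}

\begin{proof}
By Assumption~\ref{as:K}(a) and the stability of optimal plans, the map $\rho\mapsto\int K\,d\gamma_\rho$ is $W_2$-continuous at absolutely continuous measures. So we only need $\limsup\Ff(\rho_n)\le\Ff(\rho)$. We make three successive approximations.

First, replacing $\rho$ by its normalised restrictions to large balls, we may assume that it has compact support. Then $\rho=(\nabla\phi)_\#\rho_0$, where $\phi$ is convex and Lipschitz on $\RR^d$.

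Second, let $\varphi=(\phi+b-\frac12|x|^2)_+$ with $b$ large. This function is Lipschitz and compactly supported, and $\varphi+\frac12|x|^2$ is convex. The set $U=\{\varphi>0\}$ increases to $\RR^d$ as $b\to\infty$, and
\[
(\mathrm{id}+\nabla\varphi)_\#\rho_0=(\nabla\phi)_\#(\rho_0|_U)+\rho_0|_{U^c}.
\]
For large $b$ the two terms are mutually singular, and the first increases to $\rho$. By dominated convergence, the sum tends to $\rho$ in $W_2$ and in free energy. So we may assume that $\rho=(\mathrm{id}+\nabla\varphi)_\#\rho_0$ for such a $\varphi$.

Third, let $\varphi_\eps$ be a mollification of $\varphi$. For $\lambda\in(0,1)$ put $\rho_{\lambda,\eps}=(\mathrm{id}+\lambda\nabla\varphi_\eps)_\#\rho_0$, which belongs to $\mathcal T$. McCann's change of variables formula \cite{McCann} gives
\[
\Ss(\rho)=\Ss(\rho_0)-\int\log\det(I+D^2\varphi)\,d\rho_0,
\]
where $D^2\varphi$ is the Alexandrov Hessian, and likewise for $\rho_{\lambda,\eps}$. We have $D^2\varphi_\eps\to D^2\varphi$ almost everywhere, and $I+\lambda D^2\varphi_\eps\ge(1-\lambda)I$. By Fatou's lemma and the concavity of $\log\det$,
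\[
\limsup_{\eps\to0}\Ss(\rho_{\lambda,\eps})\le(1-\lambda)\Ss(\rho_0)+\lambda\Ss(\rho).
\]
A diagonal sequence with $\lambda\to1$ converges to $\rho$ in $W_2$ and satisfies $\limsup\Ss(\rho_n)\le\Ss(\rho)$. Its densities are equi-integrable and agree with $\rho$ outside a fixed ball. Hence $\Ee(\rho_n)\to\Ee(\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:recovery}]
If $\Ff(\rho)=\infty$, take $\rho^\tau=\rho$. By Lemma~\ref{lem:dense} we may otherwise assume that $\rho=T_\#\rho_0$, where $T=\mathrm{id}+\nabla\varphi_0$ and $\varphi_0$ is as in the definition of $\mathcal T$. The function $\varphi_1$ from Section~\ref{sec:prelim} is bounded and non-negative. With $\phi=\frac12|x|^2+\varphi_0$,
\[
\Theta(x,y):=\frac12|x-y|^2+\varphi_0(x)-\varphi_1(y)=\phi(x)+\phi^*(y)-x\cdot y\ \ge\ c|y-T(x)|^2 .
\]
Let $\rho^\tau$ be the second marginal of the tilted coupling
\[
\frac{e^{\varphi_1(y)/2\tau}}{(P_\tau e^{\varphi_1/2\tau})(x)}\,(\rho_0\otimes p_\tau)(dx,dy).
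\]
By Lemma~\ref{lem:positive}, $\rho^\tau\in\Ptwo$ for small $\tau$. Put $\theta_\tau=\log P_\tau e^{\varphi_1/2\tau}-\varphi_0/2\tau$. Using this coupling in \eqref{eq:J} gives
\[
J_\tau(\rho^\tau|\rho_0)\le\frac1{2\tau}\Big(\int\varphi_1\,d\rho^\tau-\int\varphi_0\,d\rho_0\Big)-\int\theta_\tau\,d\rho_0 .
\]
Integrating $\Theta$ against the optimal plan from $\rho_0$ to $\rho^\tau$, we conclude that
\begin{equation}\label{eq:tilt}
G_\tau(\rho^\tau)\le-\int\theta_\tau\,d\rho_0-\frac c{2\tau}W_2^2(\rho,\rho^\tau).
\end{equation}

It remains to bound $\theta_\tau$ from below. Let $B$ be a ball containing the support of $\varphi_0$, so that $T(B)=B$, and let $B'$ be a larger concentric ball. Outside $B$ we have $\theta_\tau\ge0$, because $\varphi_1\ge0$ and $P_\tau1=1$. For $x\in B$ define
\[
Z_\tau(x)=(4\pi\tau)^{-d/2}\int_{B'}e^{-\Theta(x,y)/2\tau}dy ,
\]
and let $\nu^\tau_x$ be the probability measure on $B'$ with density proportional to $e^{-\Theta(x,\cdot)/2\tau}$. By \eqref{eq:Ktau} and Jensen's inequality,
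\[
\theta_\tau(x)\ge\log Z_\tau(x)+\int\Big(\frac{\Psi(x)-\Psi(y)}2-K_\tau(x,y)\Big)\nu^\tau_x(dy).
\]

The Hessian of $\Theta(x,\cdot)$ at $T(x)$ is $DT(x)^{-1}$. So Laplace's method gives $Z_\tau\to(\det DT)^{1/2}$ uniformly on $B$, and $\nu_x^\tau\le Cn_{C\tau}(\cdot-T(x))$. The measures $\rho_0|_B(dx)\,\nu^\tau_x(dy)$ therefore converge narrowly to $\gamma_\rho|_{B\times B}$. Their second marginals are bounded by $C\rho*n_{C\tau}$, and hence are equi-integrable. We now use \eqref{eq:Kconv}, together with $T=\mathrm{id}$ outside $B$ and $K(x,x)=0$ almost everywhere. This gives
\begin{align*}
\limsup_{\tau\to0}\Big(-\int\theta_\tau\,d\rho_0\Big)
&\le\frac12\int\big(\Psi\circ T-\Psi-\log\det DT\big)\,d\rho_0+\int K\,d\gamma_\rho\\
&=\frac12\Ff(\rho)-\frac12\Ff(\rho_0)+\int K\,d\gamma_\rho=G(\rho).
\end{align*}
By \eqref{eq:tilt}, $\limsup G_\tau(\rho^\tau)\le G(\rho)$.

Finally, Lemma~\ref{lem:positive} gives
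\[
G_\tau(\rho^\tau)\ge\frac12\Ff(\rho^\tau)-\frac12\Ff(\rho_0)\ge-C\big(1+W_2^2(\rho,\rho^\tau)\big).
\]
Inserting this in \eqref{eq:tilt} shows that $W_2^2(\rho,\rho^\tau)\le C\tau$ for small $\tau$.
\end{proof}

\end{document}
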